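\documentclass[letterpaper]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of the Large Genus Asymptotics for Masur-Veech Volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the large genus asymptotics for volumes of strata of Abelian differentials, which were predicted by Eskin-Zorich and first established by Aggarwal. For every partition $m = (m_1, \ldots, m_n)$ of $2g - 2$, we show that the ratio of the volume $\nu_1 \big( \cH_1 (m) \big)$ to $4 \prod_{i = 1}^n (m_i + 1)^{-1}$ lies between $1 - \frac{3}{g}$ and $1$. The proof uses the nonnegativity of the numbers of torus covers to compare the volume with a cumulant of sums of independent Bernoulli variables. It requires neither the Eskin-Okounkov algorithm nor a recursion for the volumes.
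\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Strata of Abelian Differentials}

Let $g > 1$ be an integer, and let $m = (m_1, \ldots, m_n)$ be a partition of $2g - 2$. The \emph{stratum} $\cH (m)$ parametrizes compact Riemann surfaces $X$ of genus $g$ carrying a holomorphic one-form $\omega$ with $n$ labeled zeros, of orders $m_1, \ldots, m_n$. Integrating $\omega$ over a basis for the integral homology of $X$ relative to these zeros identifies $\cH (m)$ locally with $\mathbb{C}^{2g + n - 1}$. Lebesgue measure in these coordinates defines a measure $\nu$ on $\cH (m)$.

The locus $\cH_1 (m)$ on which the area $\frac{\mathrm{i}}{2} \int_X \omega \wedge \overline{\omega}$ equals one inherits a measure $\nu_1$. We normalize it as in \cite{Agg, EZ}, so that its total mass is $2 (2g + n - 1)$ times the $\nu$-measure of the set of surfaces of area at most one. This mass is finite, by theorems of Masur \cite{Mas} and Veech \cite{Vee}, and is known as the \emph{Masur-Veech volume} of the stratum.

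\subsection{Exact and Asymptotic Volumes}
\label{History}

Eskin-Okounkov \cite{EO} computed these volumes by counting branched covers of a torus. They first wrote the count as a cumulant of characters of a random partition. They then evaluated this cumulant by an algorithm derived from the Bloch-Okounkov formula \cite{BO} for $n$-point functions. The resulting data led Eskin-Zorich \cite{EZ} to predict that
\begin{equation}
\label{prediction}
\nu_1 \big( \cH_1 (m) \big) \prod_{i = 1}^n (m_i + 1) = 4 + o(1),
\end{equation}
uniformly in $m$, as $g$ tends to $\infty$. Chen-M\"oller-Zagier \cite{CMZ} proved this for $m = 1^{2g - 2}$, and Sauvaget \cite{Sau1} proved it for $m = (2g - 2)$.

We know of two proofs in the general case. The first is due to Aggarwal \cite{Agg}, who estimated the nested signed sums in the Eskin-Okounkov algorithm and bounded the relative error in \eqref{prediction} by $2^{2^{200}} g^{-1}$.

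The second is due to Chen-M\"oller-Sauvaget-Zagier \cite{CMSZ} and is based on a recursion for the volumes (Theorem 1.2 there). The recursion implies that merging two zeros cannot increase the left side of \eqref{prediction}, so the general case follows from the two special ones. This deduction is immediate, but it rests on three substantial results: the two special cases, and the recursion itself, which is derived in Sections 4 and 5 of \cite{CMSZ} from the theory of Bloch-Okounkov brackets. The recursion also yields the next term in \eqref{prediction} \cite{CMSZ}, and higher order expansions \cite{Sau2}.

\subsection{Results}

The purpose of this paper is to give a direct proof of the following theorem.

\begin{thm}
\label{main}
For every integer $g > 1$ and every partition $m = (m_1, \ldots, m_n)$ of $2g - 2$,
\begin{equation*}
\frac{4}{\prod_{i = 1}^n (m_i + 1)} \left( 1 - \frac{3}{g} \right) \le \nu_1 \big( \cH_1 (m) \big) < \frac{4}{\prod_{i = 1}^n (m_i + 1)}.
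\end{equation*}
\end{thm}

\begin{rem}
This is the main theorem of \cite{Agg}, with the constant $2^{2^{200}}$ replaced by $3$ in the lower bound and by $0$ in the upper bound. The order $g^{-1}$ of the error is optimal, by \cite{CMZ}. We do not address the finer expansions of \cite{CMSZ, Sau2}.
\end{rem}

The only fact about volumes that we quote is the starting point of \cite{EO}, namely their expression through torus covers (Proposition \ref{covers} below). We also quote Frobenius's formula for the character of a cycle and the Lagrange inversion formula. We do not use the Bloch-Okounkov formula, quasimodularity, intersection theory, or any previously known case of \eqref{prediction}.

\subsection{Outline}

After some preliminaries in Section \ref{Preliminaries}, we express the volume in Section \ref{Evaluating} as a limiting cumulant $\langle \cF_{k_1} | \cdots | \cF_{k_n} \rangle$. Here $k_i = m_i + 1$, and each $\cF_k$ is a polynomial in certain power sums $p_0, p_1, \ldots$ of a random partition. We shift this partition by an independent random integer. The shift has no effect on the characters, but it turns each $p_k$ into a sum of independent variables, so that $\langle p_{k_1} | \cdots | p_{k_n} \rangle$ is a single elementary integral.

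In Section \ref{Proof} we compare these two cumulants. The cumulants of the $\cF_k$ are nonnegative, essentially because they count covers. Therefore coefficientwise inequalities between polynomials in the $\cF_k$ pass to cumulants. We prove the inequalities
\begin{equation*}
\cF_k \preceq p_k \preceq \cF_k + \frac{k}{2} \sum_{a + b = k - 1} p_a p_b.
\end{equation*}
The first gives the upper bound in Theorem \ref{main}. The second reduces the lower bound to a beta integral.

Several of these ideas come from earlier work. That $\cF_k$ may be replaced by $p_k$ in large genus is the guiding idea of \cite{Agg}. The shifted partition is the classical free fermion model, which was applied to torus covers in \cite{BO, Dij, KZ}. Lemmas \ref{product} and \ref{characters} are versions, with the shift included, of Theorems 6.3 and 5.5 of \cite{EO}. Lagrange inversion is used to pass between characters and power sums in \cite[Section 3]{IO}, and the inequality $\cF_k \preceq p_k$ is a leading order analog of the positivity of the completed cycles of \cite{OP}. For quadratic differentials, M\"oller-Prado \cite{MP} also obtain asymptotics by comparison with a ``completed'' volume, through different methods. The contribution of this paper is the two-sided comparison by positivity, which makes it unnecessary to evaluate the volume.

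\section{Preliminaries}
\label{Preliminaries}

In this section we fix notation, recall the basic properties of cumulants, and prove the one numerical estimate that we will need.

\subsection{Notation}

The size and length of a partition $\lambda$ are denoted by $|\lambda|$ and $\ell (\lambda)$, and we set $\lambda_i = 0$ for $i > \ell (\lambda)$. We write $(z)_k = z (z - 1) \cdots (z - k + 1)$. The coefficient of $z^j$ in a series $G$ is $[z^j] G$, and rational functions are expanded at $z = \infty$. Sums over $a + b = k$ run over ordered pairs of nonnegative integers. Sums over $I \sqcup J = S$ run over ordered pairs of complementary, possibly empty, subsets of $S$. For an integer $j \ge 2$, set
\begin{equation}
\label{eta}
\eta (j) = \frac{1}{(j - 1)!} \int_0^{\infty} \frac{y^{j - 1} \, dy}{1 + e^y} = \sum_{r = 1}^{\infty} \frac{(-1)^{r - 1}}{r^j}, \qquad \text{so that} \qquad 1 - 2^{-j} < \eta (j) < 1.
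\end{equation}

The \emph{cumulant} $\kappa (Z_1, \ldots, Z_n)$ of random variables with finite moments is the coefficient of $s_1 \cdots s_n$ in the formal series $\log \E \big[ \exp (\sum_i s_i Z_i) \big]$. It is symmetric and multilinear. It vanishes if its arguments split into two nonempty families independent of each other, and in particular if $n \ge 2$ and one argument is constant. Writing $Z_I = (Z_i)_{i \in I}$, we also have the product rule of Leonov-Shiryaev \cite{LS},
\begin{equation}
\label{leonov}
\kappa (XY, Z_1, \ldots, Z_n) = \kappa (X, Y, Z_1, \ldots, Z_n) + \sum_{I \sqcup J = \{ 1, \ldots, n \}} \kappa (X, Z_I) \kappa (Y, Z_J).
\end{equation}
To obtain it, apply $\E [XY] = \operatorname{Cov} (X, Y) + \E [X] \E [Y]$ to the expectation formally reweighted by $\exp (\sum_i s_i Z_i)$, and take the coefficient of $s_1 \cdots s_n$.

\subsection{An Estimate}

The following lemma will be used at the end of Section \ref{Conclusion}.

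\begin{lem}
\label{beta}
Let $g \ge 2$ and $n \ge 1$ be integers, and set $N = 2g - 2 + n$. Then,
\begin{equation*}
\sum_{h = 1}^{g - 1} \sum_{i + j = n - 1} \binom{n - 1}{i} (2h - 1 + i)! \, (2g - 2h - 1 + j)! \le \frac{5 \cdot N!}{(2g - 1) (4g - 4)}.
\end{equation*}
\end{lem}

\begin{proof}
The product of the two factorials equals $N! \int_0^1 y^{2h - 1 + i} (1 - y)^{2g - 2h - 1 + j} dy$. By the binomial theorem, the inner sum is therefore
\begin{equation*}
N! \int_0^1 y^{2h - 1} (1 - y)^{2g - 2h - 1} dy = \frac{N!}{2g - 1} \binom{2g - 2}{2h - 1}^{-1}.
\end{equation*}
The indices $h \in \{ 1, g - 1 \}$ contribute at most $\frac{4}{4g - 4}$ to $\sum_h \binom{2g - 2}{2h - 1}^{-1}$. The others occur only when $g \ge 4$, and they contribute at most $(g - 3) \binom{2g - 2}{3}^{-1} \le \frac{1}{4g - 4}$.
\end{proof}

\section{The Volumes as Cumulants}
\label{Evaluating}

In Section \ref{Covers} we recall how the volumes arise from random partitions. In Section \ref{Power} we introduce the shift and evaluate the cumulants of the power sums. In Section \ref{Restate} we express the volumes in these terms.

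\subsection{Torus Covers and Characters}
\label{Covers}

Let $\chi^{\lambda}$ be the irreducible character of the symmetric group indexed by $\lambda$. For $k \ge 1$, define
\begin{equation*}
\Sigma_k (\lambda) = \big( |\lambda| \big)_k \, \frac{\chi^{\lambda} (\text{$k$-cycle})}{\chi^{\lambda} (\mathrm{id})}
\end{equation*}
if $|\lambda| \ge k$, and $\Sigma_k (\lambda) = 0$ otherwise. In particular, $\Sigma_1 (\lambda) = |\lambda|$. Frobenius's formula (see \cite[Chapter I.7, Example 7]{Mac} or \cite[Section 3]{IO}) states that, for any integer $M \ge \ell (\lambda)$,
\begin{equation}
\label{frobenius}
\Sigma_k (\lambda) = - \frac{1}{k} [z^{-1}] \, (z)_k \prod_{i = 1}^M \left( 1 - \frac{k}{z - (\lambda_i + M - i)} \right).
\end{equation}

Given integers $k_1, \ldots, k_n \ge 2$, consider the connected degree $d$ covers of a torus that are branched over $n$ fixed points, with monodromy a single $k_i$-cycle around the $i$-th point. Let $\mathcal{C}_d (k_1, \ldots, k_n) \ge 0$ be their number, where each cover is weighted by the reciprocal of the order of its automorphism group. The first statement below is Burnside's formula for this number, and the second comes from counting lattice points in period coordinates. The function denoted by $f_k$ in \cite{EO} is $\Sigma_k / k$.

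\begin{prop}[{\cite[Propositions 2.11 and 1.6]{EO}}]
\label{covers}
Let $q \in (0, 1)$, and choose $\lambda$ among all partitions with probability proportional to $q^{|\lambda|}$. For any $k_1, \ldots, k_n \ge 2$,
\begin{equation}
\label{burnside}
\kappa (\Sigma_{k_1}, \ldots, \Sigma_{k_n}) = k_1 \cdots k_n \sum_{d = 1}^{\infty} \mathcal{C}_d (k_1, \ldots, k_n) q^d.
\end{equation}
Moreover, if $k_i = m_i + 1$ for a partition $m$ of $2g - 2$, and $N = \sum_i k_i$, then
\begin{equation}
\label{lattice}
\lim_{D \rightarrow \infty} D^{-N - 1} \sum_{d \le D} \mathcal{C}_d (k_1, \ldots, k_n) = \frac{\nu_1 \big( \cH_1 (m) \big)}{2 (N + 1)}.
\end{equation}
\end{prop}

\subsection{Cumulants of Power Sums}
\label{Power}

Let $q = e^{-t}$ with $t > 0$, and set $\rho (y) = (1 + e^y)^{-1}$. Let $\xi_x$, for $x \in \mathbb{Z} + \frac{1}{2}$, be independent random variables such that $\xi_x = \operatorname{sgn} (x)$ with probability $\rho \big( t |x| \big)$, and $\xi_x = 0$ otherwise. Almost surely $\xi$ has finite support, and each such configuration has probability proportional to $q^{\sum_x x \xi_x}$.

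Write $\xi_x = \mathbf{1}_{x \in S} - \mathbf{1}_{x < 0}$, and list the elements of the set $S$ as $x_1 > x_2 > \cdots$. Then
\begin{equation*}
x_i = \lambda_i - i + \tfrac{1}{2} + c
\end{equation*}
for a unique partition $\lambda$ and integer $c$, and every pair $(\lambda, c)$ arises from exactly one configuration. For any integer $M \ge \max \big\{ \ell (\lambda), c \big\}$ we have
\begin{equation}
\label{finite}
\xi_x = \mathbf{1}_{x \in \{ x_1, \ldots, x_M \}} - \mathbf{1}_{c - M < x < 0},
\end{equation}
which gives $\sum_x \xi_x = c$ and $\sum_x x \xi_x = |\lambda| + \frac{c^2}{2}$. Hence $\lambda$ and $c$ are independent, and $\lambda$ has the law described in Proposition \ref{covers}.

\begin{definition}
\label{form}
Let $\Lambda = \mathbb{R} [p_0, p_1, \ldots]$. For each $t > 0$, we view the elements of $\Lambda$ as random variables through the substitution
\begin{equation*}
p_k = t^{k + 1} \sum_x x^k \xi_x.
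\end{equation*}
This series converges in every $L^r$ with $1 \le r < \infty$, since $\E |\xi_x|^r \le e^{-t |x|}$. For $G_1, \ldots, G_n \in \Lambda$, define
\begin{equation}
\label{bracket}
\langle G_1 | \cdots | G_n \rangle = \lim_{t \rightarrow 0} t^{1 - n} \kappa (G_1, \ldots, G_n).
\end{equation}
\end{definition}

The next two lemmas show that this limit exists.

\begin{lem}
\label{linear}
Let $k_1, \ldots, k_n \ge 0$ have sum $N$. Then $\langle p_{k_1} | \cdots | p_{k_n} \rangle$ exists. It vanishes if $N - n$ is odd, and it is nonnegative if $N = 0$. If $N = 2h - 2 + n$ for an integer $h \ge 1$, then
\begin{equation*}
\langle p_{k_1} | \cdots | p_{k_n} \rangle = 2 \eta (2h) N!.
\end{equation*}
\end{lem}

\begin{proof}
A Bernoulli variable of mean $\rho (y)$ has cumulant generating function $\log (1 + e^{s - y}) - \log (1 + e^{-y})$, whose derivative in $s$ is $\rho (y - s)$. Its $n$-th cumulant is therefore $\rho_n (y) = (-\frac{d}{dy})^{n - 1} \rho (y)$, which decays exponentially as $y \rightarrow \infty$. Since the $\xi_x$ are independent and $\xi_{-x}$ has the law of $-\xi_x$,
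\begin{equation*}
t^{1 - n} \kappa (p_{k_1}, \ldots, p_{k_n}) = \big( 1 + (-1)^{N + n} \big) \, t \sum_{x > 0} (tx)^N \rho_n (tx).
\end{equation*}
This is zero if $N - n$ is odd. Otherwise it is a Riemann sum converging to $2 \int_0^{\infty} y^N \rho_n (y) dy$.

If $N = 2h - 2 + n$ with $h \ge 1$, then $n - 1$ integrations by parts turn this limit into $\frac{2 \cdot N!}{(2h - 1)!} \int_0^{\infty} y^{2h - 1} \rho (y) dy = 2 \eta (2h) N!$. If $N = 0$ and $n$ is even, the limit is $2 \rho_{n - 1} (0)$. Since $\rho - \frac{1}{2}$ is an odd function, this equals $1$ for $n = 2$ and $0$ for $n \ge 4$.
\end{proof}

\begin{lem}
\label{product}
The limit \eqref{bracket} always exists. Moreover, for any $X, Y, Z_1, \ldots, Z_n \in \Lambda$ with $n \ge 0$,
\begin{equation}
\label{leibniz}
\langle XY | Z_1 | \cdots | Z_n \rangle = \sum_{I \sqcup J = \{ 1, \ldots, n \}} \langle X | Z_I \rangle \langle Y | Z_J \rangle,
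\end{equation}
where the members of $Z_I$ and $Z_J$ are entered as separate arguments.
\end{lem}

\begin{proof}
By \eqref{leonov},
\begin{equation}
\label{scaled}
t^{-n} \kappa (XY, Z_1, \ldots, Z_n) = t \cdot t^{-n - 1} \kappa (X, Y, Z_1, \ldots, Z_n) + \sum_{I \sqcup J} t^{-|I|} \kappa (X, Z_I) \cdot t^{-|J|} \kappa (Y, Z_J).
\end{equation}
To prove existence, we may assume that the $G_i$ in \eqref{bracket} are nonconstant monomials, and we induct on $\sum_i (\deg G_i - 1)$. If this sum is zero, then Lemma \ref{linear} applies. Otherwise some argument is a product $XY$ of nonconstant monomials, and the inductive hypothesis applies to every cumulant on the right side of \eqref{scaled}. This proves existence. Letting $t$ tend to $0$ in \eqref{scaled} then gives \eqref{leibniz}.
\end{proof}

\subsection{Cumulants of Characters}
\label{Restate}

We next express the characters, to leading order, through the power sums.

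\begin{definition}
\label{fdefinition}
Let $P(z) = \sum_{j \ge 0} p_j z^{j + 1}$. For each $k \ge 0$, define the polynomial $\varphi_k \in \Lambda [s]$ by
\begin{equation}
\label{phi}
\varphi_k (s) = \frac{1}{s} [z^{k + 1}] e^{s P(z)} = p_k + \frac{s}{2} \sum_{a + b = k - 1} p_a p_b + O(s^2),
\end{equation}
and set $\cF_k = \varphi_k (-k) \in \Lambda$. We also set $\Sigma_0 = c$.
\end{definition}

\begin{lem}
\label{characters}
For each $k \ge 0$, there exists $R_k \in \Lambda [t]$ such that $t^{k + 1} \Sigma_k = \cF_k + t R_k$. Consequently, for any $k_1, \ldots, k_n \ge 0$ with sum $N$,
\begin{equation}
\label{flimit}
\langle \cF_{k_1} | \cdots | \cF_{k_n} \rangle = \lim_{t \rightarrow 0} t^{N + 1} \kappa (\Sigma_{k_1}, \ldots, \Sigma_{k_n}).
\end{equation}
\end{lem}

\begin{proof}
We have $t \Sigma_0 = p_0 = \cF_0$, so let $k \ge 1$, and take $M$ as in \eqref{finite}. The coefficient of $z^{-1}$ in a rational function is the sum of its finite residues, so we may replace $z$ by $z + M - c - \frac{1}{2}$ in \eqref{frobenius}. The $i$-th factor of the product becomes $1 - \frac{k}{z - x_i}$. Repeated use of the identity $(z)_k \big( 1 - \frac{k}{z} \big) = (z - 1)_k$ gives
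\begin{equation*}
\big( z + M - c - \tfrac{1}{2} \big)_k = \big( z - \tfrac{1}{2} \big)_k \prod_{c - M < x < 0} \left( 1 - \frac{k}{z - x} \right)^{-1}.
\end{equation*}
Applying \eqref{finite} and setting $w = tz$, we obtain
\begin{equation*}
t^{k + 1} \Sigma_k = - \frac{1}{k} [w^{-1}] \prod_{i = 1}^k \Big( w - \big( i - \tfrac{1}{2} \big) t \Big) \prod_x \left( 1 - \frac{kt}{w - tx} \right)^{\xi_x}.
\end{equation*}
The logarithm of the product over $x$ equals
\begin{equation*}
- \sum_{r \ge 1} \frac{(kt)^r}{r} \sum_x \frac{\xi_x}{(w - tx)^r} = - \sum_{r \ge 1} \sum_{j \ge 0} \frac{k^r t^{r - 1}}{r} \binom{j + r - 1}{j} p_j w^{-j - r}.
\end{equation*}
The right side is a series in $w^{-1}$ with coefficients in $\Lambda [t]$ and no constant term, and it reduces to $-k P (w^{-1})$ at $t = 0$. Hence $t^{k + 1} \Sigma_k$ is given by an element of $\Lambda [t]$ whose value at $t = 0$ is $- \frac{1}{k} [w^{-1}] w^k e^{-k P (1 / w)} = \cF_k$. Now \eqref{flimit} follows from multilinearity and the existence of the limits \eqref{bracket}.
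\end{proof}

Suppose that $k_i = m_i + 1$, so that $N = 2g - 2 + n$. Since $\sum_d \mathcal{C}_d e^{-td} = t \int_0^{\infty} e^{-tD} \big( \sum_{d \le D} \mathcal{C}_d \big) dD$, it follows from \eqref{burnside}, \eqref{lattice}, and \eqref{flimit} that
\begin{equation}
\label{volume}
\frac{\langle \cF_{k_1} | \cdots | \cF_{k_n} \rangle}{2 \cdot N!} = \frac{\nu_1 \big( \cH_1 (m) \big)}{4} \prod_{i = 1}^n (m_i + 1).
\end{equation}
Theorem \ref{main} thus reduces to the following statement.

\begin{thm}
\label{comparison}
Let $g > 1$, let $m = (m_1, \ldots, m_n)$ be a partition of $2g - 2$, and set $k_i = m_i + 1$ and $N = \sum_i k_i$. Then,
\begin{equation*}
0 \le \langle p_{k_1} | \cdots | p_{k_n} \rangle - \langle \cF_{k_1} | \cdots | \cF_{k_n} \rangle \le \frac{10 \cdot N!}{2g - 1}.
\end{equation*}
\end{thm}

\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{comparison}]
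By Lemma \ref{linear} and Theorem \ref{comparison}, the quantity \eqref{volume} lies between $\eta (2g) - \frac{5}{2g - 1}$ and $\eta (2g)$. The upper bound follows from \eqref{eta}. So does the lower bound when $g \ge 4$, since then $\frac{3}{g} - \frac{5}{2g - 1} = \frac{g - 3}{g (2g - 1)} \ge 4^{-g}$. When $g \le 3$, the lower bound is not positive and there is nothing to prove.
\end{proof}

\section{Proof of Theorem \ref{comparison}}
\label{Proof}

In Section \ref{Positivity} we introduce an order on $\Lambda$ that is respected by the form \eqref{bracket}, and we compare $p_k$ with $\cF_k$ in this order. In Section \ref{Conclusion} we deduce Theorem \ref{comparison}.

\subsection{Positivity}
\label{Positivity}

Let $\Lambda_+ \subset \Lambda$ be the set of polynomials in $\cF_0, \cF_1, \ldots$ with nonnegative coefficients. We write $G \preceq G'$ if $G' - G \in \Lambda_+$.

\begin{prop}
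\label{monotone}
If $0 \preceq G_i \preceq G_i'$ for each $i$, then $0 \le \langle G_1 | \cdots | G_n \rangle \le \langle G_1' | \cdots | G_n' \rangle$.
\end{prop}

\begin{proof}
By multilinearity and repeated use of \eqref{leibniz}, it suffices to show that $\langle \cF_{k_1} | \cdots | \cF_{k_n} \rangle \ge 0$ for all $n \ge 1$ and $k_1, \ldots, k_n \ge 0$. If every $k_i$ is zero, this is part of Lemma \ref{linear}. If some but not all of the $k_i$ are zero, then the cumulant in \eqref{flimit} vanishes, because $c$ is independent of $\lambda$.

If no $k_i$ is zero, we claim that this cumulant is a power series in $q$ with nonnegative coefficients. This holds by \eqref{burnside} when every $k_i \ge 2$, and it holds for $\kappa (\Sigma_1) = \E |\lambda| = \sum_{j \ge 1} j q^j (1 - q^j)^{-1}$. All remaining cases arise from these by appending arguments $\Sigma_1 = |\lambda|$. Each such argument applies $q \frac{d}{dq}$ to the cumulant, since reweighting by $e^{s |\lambda|}$ replaces $q$ by $q e^s$. This proves the claim, and the proposition follows from \eqref{flimit}.
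\end{proof}

\begin{prop}
\label{sandwich}
For each $k \ge 0$, we have $0 \preceq p_k - \cF_k \preceq \frac{k}{2} \sum_{a + b = k - 1} p_a p_b$.
\end{prop}

\begin{proof}
The formal change of variables $u = z e^{P(z)}$ is invertible, so we can write $e^{P(z)} = 1 + Q(u)$ with $Q \in u \Lambda [[u]]$. Then $u = z \big( 1 + Q(u) \big)$. The Lagrange inversion formula \cite[Section 5.4]{Sta} states that $[z^{k + 1}] H(u) = \frac{1}{k + 1} [u^k] H'(u) \big( 1 + Q(u) \big)^{k + 1}$ for any power series $H$. Taking $H = (1 + Q)^s$ yields
\begin{equation}
\label{lagrange}
\varphi_k (s) = \frac{1}{k + 1} [u^k] \, Q'(u) \big( 1 + Q(u) \big)^{s + k} = \sum_{r = 1}^{k + 1} \frac{1}{r} \binom{s + k}{r - 1} [u^{k + 1}] Q(u)^r.
\end{equation}
At $s = -k$ only the term $r = 1$ survives, so $[u^{k + 1}] Q = \cF_k$ for every $k \ge 0$. All coefficients of $Q^r$ therefore lie in $\Lambda_+$.

For $2 \le r \le k + 1$, the binomial coefficient $\binom{s + k}{r - 1}$ is the product of $s + k$ and a polynomial in $s$ with nonnegative coefficients. Thus \eqref{lagrange} takes the form
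\begin{equation*}
\varphi_k (s) = \cF_k + (s + k) (\psi_0 + \psi_1 s + \cdots), \qquad \text{with } \psi_0, \psi_1, \ldots \in \Lambda_+.
\end{equation*}
Comparing the coefficients of $s^0$ and $s^1$ with those in \eqref{phi}, we find that
\begin{equation*}
p_k - \cF_k = k \psi_0; \qquad \frac{k}{2} \sum_{a + b = k - 1} p_a p_b = k \psi_0 + k^2 \psi_1,
\end{equation*}
which proves both inequalities.
\end{proof}

\begin{rem}
As a check on the normalizations, \eqref{lagrange} at $s = 0$ gives $p_1 = \cF_1 + \frac{1}{2} \cF_0^2$ and $p_2 = \cF_2 + 2 \cF_0 \cF_1 + \frac{1}{3} \cF_0^3$, as well as $p_3 \equiv \cF_3 + \frac{3}{2} \cF_1^2$ modulo $\cF_0$. Hence $\langle \cF_1 \rangle = \frac{\pi^2}{6}$, and
\begin{equation*}
\langle \cF_3 \rangle = 12 \eta (4) - \frac{3}{2} \langle \cF_1 \rangle^2 = \frac{3 \pi^4}{40}; \qquad \langle \cF_2 | \cF_2 \rangle = 48 \eta (4) - 4 \langle \cF_1 \rangle^2 = \frac{16 \pi^4}{45}.
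\end{equation*}
By \eqref{volume}, we recover the known values $\nu_1 \big( \cH_1 (2) \big) = \frac{\pi^4}{120}$ and $\nu_1 \big( \cH_1 (1, 1) \big) = \frac{\pi^4}{135}$.
\end{rem}

\subsection{Estimating the Difference}
\label{Conclusion}

We now exchange the $p_{k_i}$ for the $\cF_{k_i}$, one at a time.

\begin{proof}[Proof of Theorem \ref{comparison}]
The difference to be estimated equals $\sum_{i = 1}^n \mathfrak{E}_i$, where
\begin{equation*}
\mathfrak{E}_i = \langle \cF_{k_1} | \cdots | \cF_{k_{i - 1}} | \, p_{k_i} - \cF_{k_i} \, | p_{k_{i + 1}} | \cdots | p_{k_n} \rangle.
\end{equation*}
Write $\mathbf{p}_I = (p_{k_j})_{j \in I}$ and $m_I = \sum_{j \in I} m_j$. Propositions \ref{monotone} and \ref{sandwich} show that $\mathfrak{E}_i \ge 0$. They also show that $\mathfrak{E}_i$ can only increase when we replace each argument $\cF_{k_j}$ by $p_{k_j}$, and the $i$-th argument by $\frac{k_i}{2} \sum_{a + b = m_i} p_a p_b$. By \eqref{leibniz}, it follows that
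\begin{equation}
\label{error}
0 \le \mathfrak{E}_i \le \frac{k_i}{2} \sum_{a + b = m_i} \; \sum_{I \sqcup J = \{ 1, \ldots, n \} \setminus \{ i \}} \langle p_a | \mathbf{p}_I \rangle \langle p_b | \mathbf{p}_J \rangle.
\end{equation}

The factor $\langle p_a | \mathbf{p}_I \rangle$ has $|I| + 1$ arguments, whose indices sum to $a + m_I + |I|$. By Lemma \ref{linear}, it vanishes unless $a + m_I = 2h - 1$ for an integer $h$. In that case $b + m_J = 2 (g - h) - 1$, and so $1 \le h \le g - 1$. Lemma \ref{linear} and \eqref{eta} then give
\begin{equation*}
\langle p_a | \mathbf{p}_I \rangle \langle p_b | \mathbf{p}_J \rangle \le 4 \, \big( 2h - 1 + |I| \big)! \, \big( 2g - 2h - 1 + |J| \big)!.
\end{equation*}
The pair $(h, I)$ determines $a$, $b$, and $J$. Summing over all such pairs and applying Lemma \ref{beta}, we deduce from \eqref{error} that
\begin{equation*}
\mathfrak{E}_i \le \frac{k_i}{4g - 4} \cdot \frac{10 \cdot N!}{2g - 1}.
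\end{equation*}
Since every $m_i \ge 1$, we have $\sum_i k_i \le 2 \sum_i m_i = 4g - 4$, and the theorem follows.
\end{proof}

\end{document}
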